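# A direct approach to the even $L^p$-Minkowski problem under curvature pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^n$ be an origin-symmetric convex body whose radii of curvature lie in $[r,R]$, and put $\kappa=R/r$. A theorem of E. Milman asserts the even $L^p$-Minkowski inequality for $K$, and uniqueness in the even $L^p$-Minkowski problem, when $0<1-p<\frac{n-1}{2\kappa^2}-2$. We prove both conclusions directly, with no continuity method, degree theory or affine differential geometry, **but only in a smaller range**: $1-p\le\frac{n-1}{50\kappa^4}$ for the inequality, and $1-p\le c\frac{n-1}{\kappa^5}$ for uniqueness. We do not recover the theorem at full strength. We also give a counterexample to the local-to-global principle on which the published proofs rely.

## 1. Introduction

The $L^p$-Minkowski problem of Lutwak [Lu] asks to what extent a convex body $K$ is determined by the measure $S_pK=h_K^{1-p}S_K$, where $h_K$ is the support function and $S_K$ the surface-area measure. Let $\mathcal K_e$ be the class of origin-symmetric convex bodies in $\mathbb R^n$, and $\mathcal K^{2,\alpha}_{+,e}$ the subclass with $C^{2,\alpha}$ boundary and positive curvature. Write $V_K=\frac1nh_KS_K$ and $\bar V_K=V_K/V(K)$. For a given $K$ and $p<1$, we study *uniqueness*,
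$$\forall L\in\mathcal K_e\qquad S_pL=S_pK\ \Rightarrow\ L=K,\tag{1.1}$$
and the *even $L^p$-Minkowski inequality*,
$$\forall L\in\mathcal K_e\qquad \Big(\int (h_L/h_K)^p\,d\bar V_K\Big)^{1/p}\ge\Big(\frac{V(L)}{V(K)}\Big)^{1/n}.\tag{1.2}$$
When $p=0$, the left side of (1.2) is the geometric mean.

### 1.1 Main results

**Theorem 1.1.** *Let $K\in\mathcal K^{2,\alpha}_{+,e}$ have a linear image whose radii of curvature all lie in $[r,R]$, and let $\kappa=R/r$.*

*(a) If $0<1-p\le\frac{n-1}{50\kappa^4}$, then (1.2) holds, with equality exactly when $L$ is a dilate of $K$. If in addition $p\ge0$, then (1.1) holds.*

*(b) There is a universal constant $c>0$ such that (1.1) holds whenever $0<1-p\le c\frac{n-1}{\kappa^5}$.*

Under the same hypothesis, [M, Theorem 1.2] asserts both conclusions for
$$3-\frac{n-1}{2\kappa^2}<p<1.\tag{1.3}$$
Theorem 1.1 has the same order in $n$, but a worse constant and a worse power of $\kappa$. We have not been able to reach (1.3).

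Our second result explains why we do not shorten the argument by citing the known passage from local to global estimates. Here $\lambda_{1,e}$ is the first non-zero even eigenvalue of the Hilbert–Brunn–Minkowski operator, and $B$ is the Euclidean unit ball.

**Proposition 1.2.** *For all large $n$ there is a smooth path $(K_t)_{t\in[0,1]}$ of smooth, positively curved, origin-symmetric bodies such that $K_0=B$ and $\lambda_{1,e}(K_t)\ge2n-C$ for all $t$, while (1.2) fails for $K=K_1$ and $p=-n/2$. The constant $C$ is universal.*

### 1.2 Comparison with previous work

Milman [M] bounds $\lambda_{1,e}(K)$ using a centro-affine Bochner formula. Ivaki and Milman [IM2] sharpen the bound under a related pinching condition. Both papers then invoke the following principle ([M, Theorems 2.1 and 2.4], [IM2, Section 2]): if $\lambda_{1,e}>n-p$ along a path from $B$ to $K$, then (1.1) and (1.2) hold for $K$. It combines the uniqueness theorem for the ball [BCD] with the degree argument of Chen–Huang–Li–Liu [CHLL].

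Proposition 1.2 shows that this principle is false as stated. The degree argument requires a second solution to persist under perturbation. In [CHLL] this follows from local uniqueness *at that second solution*, which is available there for every body. Information along a path does not supply it.

The example does not affect [CHLL] or the spectral estimates of [M, IM2]. Nor does it contradict [M, Theorem 1.2], since $p=-n/2$ lies outside (1.3). However, we know of no complete proof of that theorem for $p<0$. Its cases $p>0$, and the inequality for $p=0$, follow from the recent proof [OAI] of the log-Brunn–Minkowski conjecture of [BLYZ1]. We do not use that result.

### 1.3 The method

Let $L$ be any solution of $S_pL=S_pK$, and let $X,Y$ be the inverse Gauss maps of $K,L$. We apply the local Brunn–Minkowski inequality *on $L$* to the coordinates of $(h_K/h_L)(Y-bX)$, for a suitable constant $b$. This gives $L=K$ unless $L$ is thin in some direction. The remaining work is to exclude thin solutions.

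Testing with the coordinates of $Y$ is the idea of Ivaki and Milman [IM1], who used it for $K=B$. The test functions of [M] are, in our notation, the coordinates of $Y-(h_L/h_K)X$, used on $K$. What is new here is the choice of weight and of $b$, which makes the nonlinear terms cancel, together with the a priori estimates that complete the argument.

Section 2 collects classical facts. Section 3 contains the main computation. Sections 4 and 5 prove parts (a) and (b) of Theorem 1.1, and Section 6 proves Proposition 1.2.

## 2. Preliminaries

### 2.1 Notation

Put $m=n-1$ and $\omega_n=V(B)$, and let $\sigma$ be the uniform probability measure on the sphere. For $h\in C^2(S^{n-1})$, let $D^2h=\nabla^2h+h\,\mathrm{Id}$. For a $C^2$ body $M$ of positive curvature, the eigenvalues of $\tau_M=D^2h_M$ are the radii of curvature, and $dV_M=\omega_nh_M\det\tau_M\,d\sigma$. The inverse Gauss map is $h_M\theta+\nabla h_M$, and its differential is $\tau_M$. Set
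$$\langle\nabla u,\nabla w\rangle_M=h_M\langle\tau_M^{-1}\nabla u,\nabla w\rangle,\qquad \Delta_Mw=\operatorname{tr}\big(\tau_M^{-1}D^2(wh_M)\big)-mw .$$
The operator $\Delta_M$ is the Hilbert–Brunn–Minkowski operator.

### 2.2 Brunn–Minkowski theory

For $u\in C^1$ and $w\in C^2$ we have (see [KM, Section 5])
$$\int u\,\Delta_Mw\,dV_M=-\int\langle\nabla u,\nabla w\rangle_M\,dV_M,\tag{2.1}$$
$$\int|\nabla u|_M^2\,d\bar V_M\ge m\int u^2\,d\bar V_M-m\Big(\int u\,d\bar V_M\Big)^2.\tag{2.2}$$
Inequality (2.2) is the local Brunn–Minkowski inequality. We also use the following standard results.

* *Blaschke–Santaló* [Sch]: $V(M)V(M^\circ)\le\omega_n^2$ for $M\in\mathcal K_e$.
* *Regularity* [Ca]: if $S_L$ has a positive $C^\alpha$ density, then $L$ is $C^{2,\alpha}$ with positive curvature. Since $h_L$ is positive and Lipschitz, this applies to every $L\in\mathcal K_e$ with $S_pL=S_pK$.

Section 5 uses three more.

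* *Minkowski's inequality* [Sch]: (1.2) holds for $p=1$ and every pair of bodies.
* *Bourgain–Milman* [BM]: $V(M)V(M^\circ)\ge c_*^n\omega_n^2$ for $M\in\mathcal K_e$, with $c_*\in(0,1]$ universal.
* *Borell's lemma* [AGM]: $\mathbb E|\xi|^4\le C(\mathbb E|\xi|^2)^2$ for $\xi$ uniform in a convex body, with $C$ universal.

### 2.3 Standing assumptions

Statements (1.1) and (1.2) are invariant under $GL_n$. In Sections 3–5 we therefore assume $\mathrm{Id}\le\tau_K\le\kappa\,\mathrm{Id}$. We put $s=(1-p)/m$, assume $0<s\le1$, and let $L\in\mathcal K_e$ satisfy $S_pL=S_pK$. Define
$$f=h_L/h_K,\qquad a=\min h_L,\qquad \rho=(V(L)/\omega_n)^{1/n},$$
and write $\mathbb E$ for integration against $\bar V_L$. The equation gives
$$\det\tau_L=f^{-sm}\det\tau_K,\qquad V_L=f^pV_K,\qquad \rho^n=\int h_L^p\,h_K^{1-p}\det\tau_K\,d\sigma.\tag{2.3}$$
The inverse Gauss maps of $K$ and $L$ are odd and satisfy $Y=fX+h_K\nabla f$.

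**Lemma 2.1.** *We have $1\le h_K\le\kappa$, and $|Y-bX|^2\ge\kappa^{-1}h_K^2|\nabla f|_K^2$ for every $b\in\mathbb R$.*

*Proof.* Both $h_K-1$ and $\kappa-h_K$ are even support functions, and so are non-negative. Let $K'$ have support function $\kappa-h_K$. Then $\kappa\theta-X\in K'$, $-X\in K$ and $K+K'=\kappa B$. Hence $|\kappa\theta-2X|\le\kappa$, that is, $|X|^2\le\kappa h_K$.

The squared distance from a vector $\xi\perp\theta$ to the line $\mathbb RX$ is at least $|\xi|^2h_K^2/|X|^2\ge|\xi|^2h_K/\kappa$. Take $\xi=h_K\nabla f$ and use $|\nabla f|_K^2\le h_K|\nabla f|^2$. ∎

## 3. Large inradius implies uniqueness

**Proposition 3.1.** *If $a^{1+s}>s\kappa^3$, then $L=K$.*

*Proof.* Put $w=1/f$ and
$$T=\operatorname{tr}(\tau_K^{-1}\tau_L)=\Delta_Kf+mf,\qquad H=\operatorname{tr}(\tau_L^{-1}\tau_K)=\Delta_Lw+mw .$$
Since $V_L=f^pV_K$, formula (2.1) on $K$ gives, for every real $k$,
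$$\mathbb E[f^kT]=m\,\mathbb Ef^{k+1}-(k+p)\,\mathbb E\big[f^{k-1}|\nabla f|_K^2\big].\tag{3.1}$$

For $z\in C^1$ we have $|\nabla(wz)|_L^2=w^2|\nabla z|_L^2+\langle\nabla(wz^2),\nabla w\rangle_L$. Thus (2.1) and (2.2) on $L$, the latter with $u=wz$, yield
$$\mathbb E[wHz^2]\le\mathbb E\big[w^2|\nabla z|_L^2\big]+m\big(\mathbb E[wz]\big)^2.\tag{3.2}$$
This is an anisotropic form of Colesanti's inequality [Co]. Taking $z=1$ gives $\mathbb E[wH]\le m(\mathbb Ew)^2$.

Let $b=1/\mathbb Ew$ and $Z=Y-bX$. The coordinates $Z_i$ are odd, so $\mathbb E[wZ_i]=0$. The matrix $N=(\tau_L-b\tau_K)\tau_L^{-1}(\tau_L-b\tau_K)$ is positive semi-definite, and so
$$w^2\sum_i|\nabla Z_i|_L^2=w\,h_K\operatorname{tr}N\le\kappa^2w\operatorname{tr}(\tau_K^{-1}N)=\kappa^2w\,(T-2bm+b^2H).$$
Sum (3.2) over $z=Z_i$. Using $b\,\mathbb Ew=1$, $b^2\,\mathbb E[wH]\le m$, and (3.1) with $k=-1$, we obtain
$$\mathbb E\big[wH|Z|^2\big]\le\kappa^2\big(\mathbb E[wT]-m\big)=\kappa^2sm\,\mathbb E\big[f^{-2}|\nabla f|_K^2\big].$$

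The arithmetic-geometric mean inequality and (2.3) give $H\ge mf^s$. Together with Lemma 2.1, this yields
$$\mathbb E\Big[\big(f^{1+s}h_K^2-s\kappa^3\big)f^{-2}|\nabla f|_K^2\Big]\le0 .$$
But $f^{1+s}h_K^2=h_L^{1+s}h_K^{1-s}\ge a^{1+s}>s\kappa^3$. Hence $f$ is constant, and (2.3) forces $f=1$. ∎

**Remark 3.2.** Suppose instead, as in [IM2], that the Euclidean Hessian $P=h_K\tau_K+X\otimes X$ of $h_K^2/2$ satisfies $\mathrm{Id}\le P\le\gamma\,\mathrm{Id}$. Then $h_K\tau_K\le\gamma\,\mathrm{Id}$ and $|Z|^2\ge\langle P^{-1}Z,Z\rangle=(f-b)^2+|\nabla f|_K^2$. The same proof gives $L=K$ provided that $\min f^{1+s}>s\gamma$.

## 4. An inradius estimate and the $L^p$-Minkowski inequality

The next lemma is a gradient-image estimate in the manner of Alexandrov.

**Lemma 4.1.** *Let $\Gamma=\kappa^{1+s}a^{-s}$. Then*
$$\rho^n\le na\,(8a\Gamma)^{m/2}\qquad\text{and}\qquad\rho^2\le16\,a\Gamma=16\,\kappa^{1+s}a^{1-s}.\tag{4.1}$$

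*Proof.* By (2.3), $\det\tau_L\le\Gamma^m$. Choose coordinates so that $h_L(e_n)=a$, and let $P$ be the projection of $L$ onto $\mathbb R^m$. Then $L\subset P\times[-a,a]$.

Suppose that $(y,1)$ is an outer normal to $L$ at a point $(x,z)$ with $x\in\frac12P$. Then
$$h_P(y)-a\le h_L(y,1)=\langle x,y\rangle+z\le\tfrac12h_P(y)+a,$$
so $y\in4aP^\circ$.

The part of the upper boundary of $L$ lying over $\frac12P$ has area at least $2^{-m}|P|$. Its unit normals lie in the radial projection of $4aP^\circ\times\{1\}$ to the sphere, and this projection does not increase area. Therefore $2^{-m}|P|\le\Gamma^m(4a)^m|P^\circ|$. The Blaschke–Santaló inequality in $\mathbb R^m$ now gives $|P|\le(8a\Gamma)^{m/2}\omega_m$. The first assertion follows from $V(L)\le2a|P|$ and $2\omega_m\le n\omega_n$.

At the minimum point $e_n$ of $h_L$ we have $\tau_L\ge a\,\mathrm{Id}$, so $a\le\Gamma$. Hence $a\le(a\Gamma)^{1/2}$, and the second assertion follows from $n^28^m\le16^n$. ∎

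**Corollary 4.2.** *Let $s\le1/(50\kappa^4)$. If $p\ge0$ or $V(L)\ge V(K)$, then $L=K$.*

*Proof.* By Proposition 3.1 we may assume $a<1$. If $V(L)\ge V(K)$, then $\rho\ge1$. If $p\ge0$, then $\rho^n\ge a^p\ge a$ by (2.3). Since $n^{2/m}\le4$, in either case (4.1) gives $a^{1-s}\ge(32\kappa^{1+s})^{-1}$. Using $(1+s)^2/(1-s)\le1+4s$ and $\kappa^{4s}\le e^{1/50}$, we get
$$a^{-(1+s)}\le32^{51/49}\kappa^{1+4s}<50\kappa .$$
Thus $a^{1+s}>s\kappa^3$, and Proposition 3.1 applies. ∎

*Proof of Theorem 1.1(a).* Uniqueness for $p\ge0$ is contained in Corollary 4.2. For the inequality we use the usual variational argument [Lu, CW, BLYZ2]. For $M\in\mathcal K_e$, let $F(M)$ be the left side of (1.2) divided by the right side, with $M$ in place of $L$.

Take a minimizing sequence with $V(M_j)=V(K)$. Suppose that the circumradii $d_j$ tend to infinity, so that $h_{M_j}\ge d_j|\langle u_j,\cdot\rangle|$ for some unit vectors $u_j$. If $p\ge0$, then $F(M_j)\to\infty$ by Jensen's inequality. If $p<0$, then $h_{M_j}^p\to0$ in measure, and these functions are bounded in $L^{n/|p|}(\sigma)$ by the Blaschke–Santaló inequality. So again $F(M_j)\to\infty$. The sequence is therefore bounded, and $F$ attains its minimum.

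Let $L$ be any minimizer. Compare it with the Wulff shapes of $h_L+\varepsilon\varphi$, for even continuous $\varphi$. By Alexandrov's lemma [Sch], their volume has derivative $\int\varphi\,dS_L$ at $\varepsilon=0$. It follows that $S_pL$ is a multiple of $S_pK$, and after dilating $L$ we have $S_pL=S_pK$.

If $p<0$, then (2.3) gives $1=F(K)\ge F(L)=(V(L)/V(K))^{1/p-1/n}$, so $V(L)\ge V(K)$. Corollary 4.2 thus applies for either sign of $p$. It shows that the minimizers are exactly the dilates of $K$. ∎

## 5. A volume estimate and uniqueness for $p<0$

A solution that is not a minimizer might a priori have very small volume. The following proposition rules this out.

**Proposition 5.1.** *There are universal constants $c,c_0\in(0,1]$ such that $\rho\ge c_0/2$ whenever $p<0$ and $s\le c\kappa^{-5}$.*

*Proof.* Let $\ell^2=\mathbb Eh_L^2$, $\Lambda=2\kappa\ell$ and $L'=L\cap\Lambda B$.

**Step 1: half of $L$ lies in $\Lambda B$.** Apply (2.2) on $L$ to the coordinates of $Y$, as in [IM1]. Then use (3.1) with $k=1$ and Lemma 2.1 with $b=0$:
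$$m\,\mathbb E|Y|^2\le\mathbb E[h_L\operatorname{tr}\tau_L]\le\kappa^2\,\mathbb E[fT]\le m\kappa^2\ell^2+sm\kappa^3\,\mathbb E|Y|^2 .$$
For $c\le\frac12$ this gives $\mathbb E|Y|^2\le2\kappa^2\ell^2$. A uniform point of $L$ is distributed as $UY$, where $U$ is independent of $Y$ and has density $nu^{n-1}$ on $[0,1]$. By Markov's inequality, $V(L')\ge\frac12V(L)$.

**Step 2: $\rho\ge c_0\Lambda^{p/n}$.** For $x\in L+\Lambda B$, the set $2L\cap(x+2\Lambda B)$ contains a translate of $L'$. Integrating its volume over $x$ gives $V(L+\Lambda B)V(L')\le4^nV(L)V(\Lambda B)$, and hence $V(L+\Lambda B)\le(6\Lambda)^n\omega_n$. By (2.3) and the Bourgain–Milman inequality for $L+\Lambda B$,
$$\rho^n\ge\int h_L^p\,d\sigma\ge\Lambda^{n+p}\int(h_L+\Lambda)^{-n}\,d\sigma\ge(c_*/6)^n\Lambda^p .$$
We take $c_0=c_*/6$.

**Step 3: a large $\Lambda$ forces a large volume.** Borell's lemma and Step 1 give $\mathbb Eh_L^4\le\mathbb E|Y|^4\le C\kappa^4\ell^4$. By the Paley–Zygmund inequality, $\bar V_L\{h_L\ge\ell/2\}\ge2\delta$, where $\delta=c_1\kappa^{-4}$ and $c_1$ is universal. Minkowski's inequality then yields
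$$\Big(\frac{V(L\cap\frac\ell4B)}{V(L)}\Big)^{1/n}\le\mathbb E\min\Big(1,\frac{\ell}{4h_L}\Big)\le1-\delta .$$

Let $Q(\lambda)=V(L'+\lambda B)/V(\lambda B)$. By Steiner's formula, $Q$ is a polynomial in $1/\lambda$ with non-negative coefficients, so $\log Q$ is convex in $\log\lambda$. By the Brunn–Minkowski inequality and symmetry, $x\mapsto V(L'\cap(x+\lambda B))$ is largest at $x=0$. Integrating over $x$ gives $Q(\lambda)\ge V(L')/V(L\cap\lambda B)$.

Since $p<0$, we have $n>1/s$, so $\delta n\ge2$ if $c$ is small. Therefore
$$Q(\ell/4)\ge\tfrac12e^{\delta n}\ge e^{\delta n/2},\qquad Q(4\Lambda/\delta)\le(1+\delta/4)^n\le e^{\delta n/4}.$$
Put $\eta=\delta/(4\log(32\kappa/\delta))$. Convexity gives $Q(\lambda)\ge(\ell/(4\lambda))^{\eta n}$ for $\lambda\le\ell/4$. The same bound holds for larger $\lambda$, because $Q\ge1$. On the other hand, $aB\subset L$ implies $Q(a)\le(2\rho/a)^n$. Since $(8\kappa)^\eta\le2$, we conclude that
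$$4\rho\ge a^{1-\eta}\Lambda^\eta.\tag{5.1}$$

**Step 4: conclusion.** Suppose that $\rho<c_0/2$, so that $a\le\rho<1$. Step 2 and $|p|/n\le s$ give $\Lambda\ge(c_0/\rho)^{1/s}$, while (4.1) gives $a\ge(\rho/(4\kappa))^4$. Substituting into (5.1),
$$(c_0/\rho)^{\eta/s-3}\le4(4\kappa)^4c_0^{-3}.$$
Here $c_0/\rho>2$, and $\eta/s\ge c_2\kappa/(c\log(2\kappa))$ with $c_2$ universal. Since $\kappa/\log^2(2\kappa)$ is bounded below on $[1,\infty)$, this is impossible once $c$ is small enough. ∎

*Proof of Theorem 1.1(b).* Take $c\le1/50$, so that part (a) covers $p\ge0$. For $p<0$, Proposition 5.1 and (4.1) give $a^{1-s}\ge c_0^2/(64\kappa^{1+s})$. Hence $a^{1+s}\ge c_3\kappa^{-2}$ with $c_3$ universal. If also $c<c_3$, Proposition 3.1 gives $L=K$. ∎

## 6. A spectral gap along a path does not imply the global inequality

*Proof of Proposition 1.2.* Fix a smooth planar convex body $D$ of positive curvature, symmetric in both axes, such that
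$$[-0.95,0.95]^2\subset D\subset[-1,1]^2$$
and such that $D$ coincides with the unit disc near $(0,\pm1)$. Let
$$K=\{(x,y)\in\mathbb R\times\mathbb R^m:(x,|y|)\in D\},\qquad K_t=(1-t)B+tK .$$
For some $\delta>0$, we have $h_{K_t}=1$ on $\{|\theta_1|\le\delta\}$. The support functions and radii of curvature of the $K_t$ are bounded above and below, independently of $n$ and $t$. Below, $C$ denotes constants depending only on $D$.

**The spectral gap.** Let $M=K_t$ and $\mathcal E(\psi)=\int|\nabla\psi|_M^2\,dV_M$. Put $\Omega=\{|\theta_1|\ge\delta/2\}$.

The function $g=\theta_1/h_M$ satisfies $\Delta_Mg=-mg$ and $|\nabla g|_M\le C$. By (2.1), $\int g^2\,d\bar V_M\le C/n$, so $\bar V_M(\Omega)\le C/n$. Since $V_M=V_B$ outside $\Omega$, it follows that $V(M)\le2\omega_n$ for large $n$.

On $\Omega$, the function $G=|g|^3$ satisfies $-\Delta_MG\ge(3m-C)G\ge2nG$ for large $n$. Hence, for $\psi$ supported in $\Omega$,
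$$\mathcal E(\psi)\ge\int\langle\nabla(\psi^2/G),\nabla G\rangle_M\,dV_M\ge2n\int\psi^2\,dV_M.\tag{6.1}$$

Fix smooth even functions $\chi_1,\chi_2\ge0$ of $\theta_1$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ outside $\Omega$ and $\chi_1=0$ for $|\theta_1|\ge\delta$. Let $\varphi$ be even, with $\int\varphi\,dV_M=0$ and $\int\varphi^2\,dV_M=1$. Expanding the gradients gives the standard localization estimate
$$\mathcal E(\varphi)\ge\mathcal E(\chi_1\varphi)+\mathcal E(\chi_2\varphi)-C .$$

The function $\chi_1\varphi$ is supported where $h_M=1$, and the first non-zero even eigenvalue of the round sphere is $2n$. Moreover,
$$\Big(\int\chi_1\varphi\,dV_M\Big)^2=\Big(\int(1-\chi_1)\varphi\,dV_M\Big)^2\le V_M(\Omega)\le\frac{C\omega_n}{n}.$$
Thus $\mathcal E(\chi_1\varphi)\ge2n\int(\chi_1\varphi)^2\,dV_M-C$. Adding (6.1) for $\psi=\chi_2\varphi$ gives $\mathcal E(\varphi)\ge2n-C$.

**Failure of the inequality.** Let $L=[-\frac1{10},\frac1{10}]\times B^m$, where $B^m$ is the unit ball of $\mathbb R^m$. Since $V(K)\le2\omega_m$, we have $V(L)\ge V(K)/10$.

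Write $\theta=(\theta_1,\theta')$ and $A=\{|\theta_1|\ge|\theta'|\}$. On $A$ we have $h_L/h_K\le0.55/0.95<2/3$. The point of $\partial D$ with normal direction $(1,1)$ has second coordinate at least $0.9$. Projecting onto $\mathbb R^m$ therefore gives $S_K(A)\ge2(0.9)^m\omega_m$, and so $\bar V_K(A)\ge(0.9)^n/n$. Consequently,
$$\int(h_L/h_K)^{-n/2}\,d\bar V_K\ge\frac1n\big(0.9\sqrt{3/2}\big)^n\longrightarrow\infty .$$
Inequality (1.2) with $p=-n/2$ would bound this integral by $\sqrt{10}$. ∎
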